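\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tp}{t_\perp}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{C-axis Raman spectra of interacting layers at arbitrary Coulomb screening and the filling of the pseudogap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the nonresonant $zz$ Raman response of a stack of layers coupled by a weak tunneling $\tp$, with interactions, disorder and interlayer Coulomb screening of any strength. The leading term is a closed expression in the tunneling spectrum of each junction and includes all vertex corrections. For finite-range interactions at any temperature $T>0$, we prove that the error is $O(\tp^{2+\alpha})$ uniformly in the volume, where $\alpha=2T/(T+T_0)$ and $T_0$ is a constant. For independent electrons with any disorder, the error is $O(\tp^4)$. At fixed Coulomb coupling this establishes the Shastry-Shraiman relation along the $c$-axis. When screening enters at leading order, the relation survives for a junction if and only if its tunneling spectrum is symmetric. In a plane-chain bilayer, screening removes the threshold singularity and places a quasielastic peak of finite weight inside the pseudogap. In the strong-screening limit the correction is of order $\tp^2$, rather than the $\tp^4$ found previously, and in a plane-plane bilayer it erases the Raman pseudogap completely.
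\end{abstract}

\maketitle

\section{Introduction}

The $c$-axis conductivity of underdoped cuprates is depressed at low frequency. In the coupled plane-chain model this pseudogap comes from the splitting between the two bands \cite{WAC}. Wu and Carbotte \cite{WC} asked whether it should also be seen in Raman scattering with both photons polarized along $\hat{\bf z}$. Using independent electrons with damped Green's functions, they found an interband intensity proportional to $\tp^2$ that shows the same pseudogap as the conductivity. They also concluded that Coulomb screening, even when infinitely strong, contributes only at order $\tp^4$.

Both issues have since been studied in other settings \cite{DH}. Shastry and Shraiman had proposed that the Raman response is proportional to frequency times conductivity \cite{SS}. Freericks and Devereaux proved this for the $B_{1g}$ channel in infinite dimensions, and pointed out that a momentum-dependent self-energy will generally spoil it \cite{FD}. Deviations in two dimensions were examined by Mai and Shastry \cite{MS}. The conventional screening formula \cite{KD,DVZ} was reconsidered by Cea and Benfatto \cite{CB} and by Maiti {\em et al.} \cite{MCH}, who showed that the coupling to the total charge drops out at ${\bf q}=0$ in a conserving calculation.

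That argument leaves the electric field between the layers, because the charge of a single layer is not conserved. This field is the basis of the multilayer model of $c$-axis optics \cite{MT}. Munzar and Cardona used it to describe Raman-active plasma modes of Josephson-coupled layers \cite{MC}, and Chaloupka {\em et al.} included it in a microscopic theory of the infrared response \cite{CBM}. We are not aware of a controlled result for the screened $zz$ Raman response of interacting layers.

Our results can be summarized as follows. We reduce the screened response to one tunneling spectrum per junction, Eq.~(\ref{main}), with an error bound that is uniform in the screening strength. No assumption is made about the self-energy or the existence of quasiparticles. At fixed Coulomb coupling, this proves the connection between Raman spectrum and conductivity found in Ref.~\cite{WC}, now for interacting layers. In the strong-screening limit used there, the connection fails at leading order, and we find what replaces it. Appendix~\ref{appA} proves the error bound. Appendix~\ref{appB} treats the plane-plane bilayer. We set $\hbar$, $k_B$, the speed of light and the in-plane lattice constant to one.

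\section{Formalism}

Consider layers $n=0,\dots,L$, each a square lattice of $N$ sites. Junction $b=1,\dots,L$ has width $d_b$ and joins layers $b-1$ and $b$. The Hamiltonian is
\begin{equation}
H=H_0-\sum_b K_b,\qquad K_b=\tp(B_b+B_b^\dagger),\qquad
B_b=\sum_{xy\sigma}\tau^b_{xy}\,c^\dagger_{bx\sigma}c_{b-1,y\sigma}.
\label{H}
\end{equation}
The form factors obey $|\tau^b_{xy}|\le1$ and vanish for $|x-y|>r$. The operator $H_0$ includes the chemical potential and conserves the electron number $N_n$ of every layer. It may contain disorder and interactions, within or between layers. The model of Ref.~\cite{WC} has alternating planes and chains with $\tau^b_{xy}=\delta_{xy}$. Averages are taken in the Gibbs state of $H$ at $T=1/\beta>0$.

A vector potential along $\hat{\bf z}$ multiplies $B_b$ by $\exp(ied_bA_z)$. The term quadratic in $A_z$ gives the effective density
\begin{equation}
\tilde\rho=\sum_b\lambda_bK_b,\qquad \lambda_b=md_b^2 .
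\end{equation}
This is the vertex of Ref.~\cite{WC}. As in that work, we omit the resonant terms.

The number of electrons above junction $b$ and the current through it are
\begin{equation}
P_b=\sum_{n\ge b}N_n,\qquad J_b=i[H,P_b]=i\tp(B_b-B_b^\dagger).
\end{equation}
Since $[P_b,B_{b'}]=\delta_{bb'}B_b$, we have
\begin{equation}
[P_b,J_{b'}]=i\delta_{bb'}K_b,\qquad [P_b,K_{b'}]=-i\delta_{bb'}J_b .
\label{comm}
\end{equation}
For a complex frequency $z=\omega+i\eta$ with $\eta>0$, define
\begin{equation}
\Pi_{XX'}(z)=\frac{i}{N}\int_0^\infty ds\,e^{izs}\langle[X(s),X']\rangle .
\label{Pi}
\end{equation}
We write $\Pi_{KP}$ for the $L\times L$ matrix $\Pi_{K_bP_{b'}}$, and similarly for other pairs. A finite $\eta$ amounts to viewing the spectra with Lorentzian resolution $\eta$. The local conductivity of a junction is
\begin{equation}
\sigma_b(z)=-ize^2d_b\,\Pi_{P_bP_b}(z),\qquad \re\sigma_b\ge0 .
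\label{sigma}
\end{equation}

Moving $\delta P_b$ electrons across a junction costs the capacitive energy $U_b(\delta P_b)^2/2N$. Here $U_b=4\pi e^2d_b/\epsilon_\infty$ and $\epsilon_\infty$ is the background dielectric constant. We treat this ${\bf q}_\parallel=0$ part of the Coulomb interaction as a self-consistent field in the usual way, with its static part included in $H_0$. A source $-F\tilde\rho$ then induces $p_b=\langle\delta P_b\rangle/N$ according to $p=\Pi_{PK}\lambda F-\Pi_{PP}Up$, where $U$ is the diagonal matrix of the $U_b$. The screened response per site and per junction is therefore
\begin{equation}
\chi=\frac1L\,\lambda^{T}\left[\Pi_{KK}-\Pi_{KP}\,(U^{-1}+\Pi_{PP})^{-1}\,\Pi_{PK}\right]\lambda ,
\label{chi}
\end{equation}
and the cross section is proportional to $[1+n_B(\omega)]\,\im\chi$. Equation~(\ref{chi}) defines the quantity we study. It is the ring sum of Ref.~\cite{WC}, with the exact response functions of $H$ in place of bubbles. We allow $0<U_b\le\infty$, so the strong-screening limit taken there is included.

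Charge conservation relates the matrices in Eq.~(\ref{chi}). Integration by parts and stationarity give
\[
\Pi_{\dot XX'}=-\Pi_{X\dot X'}=-\frac iN\langle[X,X']\rangle-iz\,\Pi_{XX'} .
\]
Using Eq.~(\ref{comm}) and $\langle J_b\rangle=0$, we obtain the exact identities
\begin{equation}
\Pi_{JJ}=\kappa+z^2\Pi_{PP},\qquad \Pi_{KJ}=iz\,\Pi_{KP},\qquad \Pi_{JK}=-iz\,\Pi_{PK},
\label{ward}
\end{equation}
where $\kappa$ is diagonal with entries $\kappa_b=\langle K_b\rangle/N$.

It remains to find the $2L\times2L$ matrix $\Pi_{XX'}$ in which $X$ and $X'$ run over all $B_b$ and $B_b^\dagger$. Call an entry {\em neutral} if $X'=X^\dagger$, and let $\Pi'$ be the matrix with its neutral entries deleted. We prove in Appendix~\ref{appA} that the neutral entries are bounded and that
\begin{equation}
\|\Pi'(z)\|\le C\,\tp^{\alpha}
\label{select}
\end{equation}
in operator norm, in each of the following cases.
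\begin{enumerate}
\item[(i)] $H_0$ is arbitrary, long-range interactions included, and $N$ and $L$ are fixed. Then $\alpha=2$.
\item[(ii)] $H_0$ describes independent electrons with any bands and any static disorder. Then $\alpha=2$, and $C$ is independent of $N$, $L$ and the disorder.
\item[(iii)] $H_0$ is a sum of Hermitian terms of diameter at most $r$, each conserving every $N_n$. The norms of the terms touching any one site add up to at most $J_0$. Then
\begin{equation}
\alpha=\frac{2T}{T+T_0},
\label{alpha}
\end{equation}
where $T_0/J_0$ depends only on $r$, and $C$ is independent of $N$ and $L$.
\end{enumerate}
The constants may depend on $T$ and $z$. Case (iii) covers, for example, disordered Hubbard layers at any interaction strength and filling.

Let $|j\rangle$, $E_j$ and $w_j$ be the eigenstates, energies and Gibbs weights of $H$. We define the tunneling spectrum of junction $b$, for $\nu\ne0$, by
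\begin{equation}
g_b(\nu)=\frac{\tp^2}{N}\sum_{jl}\frac{w_j-w_l}{E_l-E_j}\,|\langle l|B_b|j\rangle|^2\,\delta(\nu-E_l+E_j)\ \ge0 .
\label{g}
\end{equation}
Its weight at $\nu=0$ is fixed by requiring $\int g_b\,d\nu=\kappa_b/2$. We also define
\begin{equation}
M_{kb}(z)=\int d\nu\,g_b(\nu)\,\frac{2\nu^k}{\nu^2-z^2},\qquad k=0,1,2,
\label{M}
\end{equation}
so that $M_{2b}=\kappa_b+z^2M_{0b}$. The Lehmann representation of the neutral entries reads
\begin{equation}
\tp^2\Pi_{B_b^\dagger B_b}=\int\frac{\nu g_b\,d\nu}{\nu-z},\qquad
\tp^2\Pi_{B_bB_b^\dagger}=\int\frac{\nu g_b\,d\nu}{\nu+z}.
\end{equation}
Their sum is $M_{2b}$ and their difference is $zM_{1b}$, so both of these are $O(\tp^2)$.

Now expand $K_b$ and $J_b$ in $B_b$ and $B_b^\dagger$. Up to errors of norm $O(\tp^{2+\alpha})$, Eq.~(\ref{select}) gives $\Pi_{KK}=\Pi_{JJ}=M_2$ and $\Pi_{KJ}=-\Pi_{JK}=izM_1$, where the $M_k$ are diagonal matrices. To the same accuracy, Eq.~(\ref{ward}) yields
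\begin{equation}
\Pi_{KK}=M_2,\qquad \Pi_{KP}=\Pi_{PK}=M_1,\qquad \Pi_{PP}=M_0 .
\label{three}
\end{equation}

Suppose that, for some fixed $c_0>0$ and every $b$,
\begin{equation}
|U_b^{-1}+M_{0b}(z)|\ge c_0\tp^2 .
\label{cond}
\end{equation}
For small $\tp$ the Neumann series then gives $(U^{-1}+\Pi_{PP})^{-1}=(U^{-1}+M_0)^{-1}+O(\tp^{\alpha-2})$. In Eq.~(\ref{chi}) this inverse stands between two factors of order $\tp^2$, and $|\lambda|^2/L$ is bounded. We arrive at our main result,
\begin{equation}
\chi(z)=\frac1L\sum_b\lambda_b^2R_b(z)+O(\tp^{2+\alpha}),\qquad
R_b=M_{2b}-\frac{M_{1b}^2}{U_b^{-1}+M_{0b}} .
\label{main}
\end{equation}
The error is uniform in the $U_b$ subject to Eq.~(\ref{cond}). In cases (ii) and (iii) it is also uniform in $N$ and $L$.

Condition (\ref{cond}) is mild. By Eqs.~(\ref{sigma}) and (\ref{three}),
\begin{equation}
\im\!\left[z\,(U_b^{-1}+M_{0b})\right]=\frac{\eta}{U_b}+\frac{\re\sigma_b(z)}{e^2d_b}+O(\tp^{2+\alpha}).
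\label{pos}
\end{equation}
The condition thus holds automatically when $U_b\tp^2$ is bounded. It holds for all $U_b$, including $U_b=\infty$, when $\re\sigma_b(z)/\tp^2$ is bounded below.

In cases (i) and (ii), $g_b$ may be calculated with $H_0$ in place of $H$ without changing the order of the error (Appendix~\ref{appA}). The quotient in Eq.~(\ref{g}) is then read as $\beta w_j$ for degenerate states, so $g_b$ is nonnegative at $\nu=0$ as well. It is related to the golden-rule tunnel current per site by $I(V)=2\pi e^2Vg_b(eV)$. It is well known that $I(V)$ determines the ac admittance of a tunnel junction \cite{TF}. Equation~(\ref{main}) shows that it also determines the screened Raman spectrum.

\section{Results and Discussions}

We first keep the $U_b$ fixed and finite as $\tp\to0$. By Eq.~(\ref{pos}), the screening term in $R_b$ is then $O(\tp^4)$. For equal spacings $d_b=d$, the conductivity in a uniform field is $\sigma_c=-ize^2dL^{-1}\sum_{bb'}\Pi_{P_bP_{b'}}$. Equations~(\ref{three}) and (\ref{main}) give
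\begin{equation}
\im\chi(z)=\frac{m^2d^3}{e^2}\,\re[z\,\sigma_c(z)]+O(\tp^{2+\alpha}).
\label{SSrel}
\end{equation}
This is the Shastry-Shraiman relation, at any fixed resolution, with momentum-dependent self-energies and vertex corrections included. In this regime a pseudogap of any origin appears in both spectra alike.

The situation changes when $U_b\tp^2$ is not small. All three $M_k$ carry a factor $\tp^2$, so at $U_b=\infty$ the screening term $M_1^2/M_0$ is of the same order as the unscreened one. The estimate $\tp^4$ in Ref.~\cite{WC} rests on a layer density response of order $\tp^0$, obtained from damped Green's functions without vertex corrections. But each $N_n$ is conserved at $\tp=0$, so that response must vanish there, as Eq.~(\ref{ward}) shows.

From now on we study $R$ for one junction and drop the index $b$. We take $g\ge0$ with finite, nonzero weight. Statements at real frequency refer to the limits $N\to\infty$, then $\tp\to0$ with $U\tp^2$ fixed or infinite, and finally $\eta\to0$. Introduce
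\begin{equation}
f_\pm(z)=\int\frac{g(\nu)\,d\nu}{\pm\nu-z},\qquad zM_0=f_++f_-,\qquad M_1=f_+-f_- .
\end{equation}
These functions describe the two directions of tunneling, and both have positive imaginary part. Writing $R=\kappa+z\Phi$, we have
\begin{equation}
\Phi=f_++f_--\frac{(f_+-f_-)^2}{f_++f_-+z/U}
=\frac{4f_+f_-+(z/U)(f_++f_-)}{f_++f_-+z/U}.
\label{Phi}
\end{equation}
The conductivity, $\sigma=-ie^2d\,(f_++f_-)$, always measures the arithmetic mean of $f_+$ and $f_-$. The Raman response passes from their arithmetic mean at $U=0$ to their harmonic mean at $U=\infty$. The denominator is proportional to $z\epsilon(z)$, with $\epsilon=\epsilon_\infty+4\pi i\sigma/z$. A zero of $\epsilon$ therefore gives a Raman-active plasmon unless $f_+=f_-$ there.

Let $u=(f_+-f_-)/(f_++f_-+z/U)$. Expanding the squares, one verifies that
\begin{equation}
\Phi=|1-u|^2f_++|1+u|^2f_-+|u|^2z/U .
\label{squares}
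\end{equation}
At $\omega>0$, wherever $g$ is smooth near $\pm\omega$ and $u$ is finite, this gives
\begin{equation}
\im R=\pi\omega\left[|1-u|^2g(\omega)+|1+u|^2g(-\omega)\right]
\ \ge\ 4\pi\omega\,\frac{g(\omega)g(-\omega)}{g(\omega)+g(-\omega)} .
\label{lower}
\end{equation}
The inequality follows from $|1-u|+|1+u|\ge2$ and the Cauchy-Schwarz inequality. It is an equality for even $g$. Screening can thus extinguish the spectrum only at frequencies where one direction of tunneling is closed.

Equation~(\ref{squares}) also shows that $\im\Phi>0$ in the upper half plane. As $z\to i\infty$, we have $f_\pm\simeq-\kappa/2z$ and $u\to0$, so $\Phi\simeq-\kappa/z$. By the Herglotz representation,
\begin{equation}
\Phi(z)=\int\frac{S(\omega)\,d\omega}{\omega-z},\qquad S\ge0,\qquad \int S\,d\omega=\kappa ,
\label{sumrule}
\end{equation}
where $S$ is even and equals $\im R/\pi\omega$ for $\omega\neq0$. Screening redistributes this weight without changing its total. If the screened and unscreened spectra agree for $\omega\ne0$, their weights at $\omega=0$ must then agree too. This forces $f_+=f_-$ in Eq.~(\ref{Phi}). Hence, for any $U>0$, {\em the junction obeys the Shastry-Shraiman relation if and only if $g(\nu)=g(-\nu)$}. A junction between equivalent planes meets this condition, while a plane-chain junction does not.

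The failure is most striking at low frequency. Suppose that $g$ is H\"older continuous and positive near $\nu=0$. As $z\to0$,
\[
f_++f_-\to iG,\qquad f_+-f_-\to Y,
\]
where $G=2\pi g(0)=\sigma(0)/e^2d$ and $Y=2\,{\rm P}\!\int g\,d\nu/\nu$. Equation~(\ref{Phi}) gives
\begin{equation}
\lim_{\omega\to0}\frac{\im R(\omega)}{\omega}=G+\frac{Y^2}{G}\qquad(U>0).
\label{slope}
\end{equation}
The unscreened slope is $G$. Once $G<|Y|$, reducing the dc conductivity at fixed $Y$ makes the Raman slope {\em larger}.

The large slope belongs to a peak of finite weight. Let a family of such conducting spectra converge weakly to a spectrum $g$ that vanishes for $|\nu|<\Delta$. For the limiting $g$, the $M_k$ are analytic and real on $(-\Delta,\Delta)$, and $M_0>0$ there. The only singularity of $\Phi$ in this interval is therefore a pole $-Z/z$, with
\begin{equation}
Z=\kappa-R(0)=\frac{\left(2\int g\,d\nu/\nu\right)^2}{U^{-1}+2\int g\,d\nu/\nu^2}.
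\label{Z}
\end{equation}
Along the family $\Phi$ converges at every point of the upper half plane, so $S$ converges weakly. No member of the family has a delta function at $\omega=0$, since its $\Phi(0)$ is finite. It follows that
\begin{equation}
\frac2\pi\int_0^{\omega_0}\frac{\im R(\omega)}{\omega}\,d\omega\ \longrightarrow\ Z
\qquad\text{for every }0<\omega_0<\Delta .
\label{fill}
\end{equation}
The conductivity weight in the same window tends to zero. Thus, whenever the limiting $Y$ is nonzero, a deep optical pseudogap comes with a quasielastic Raman peak inside the gap, whatever the mechanism of the residual conduction.

We now apply these results to the bands of Ref.~\cite{WC},
\begin{equation}
\xi_1=\frac{k_x^2+k_y^2}{2m}-E_F+\Delta,\qquad \xi_2=\frac{k_y^2}{2m}-E_F ,
\end{equation}
with Lorentzian spectral functions $A_i$ of half width $\Gamma_i$. These are exact for Cauchy-distributed site energies \cite{Lloyd}, which fall under case (ii). When the two layers have independent disorder, the average in Eq.~(\ref{g}) factorizes:
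\begin{equation}
g(\nu)=\frac{2\tp^2}{\nu}\int\frac{d^2k}{(2\pi)^2}\int d\varepsilon\,[n_F(\varepsilon)-n_F(\varepsilon+\nu)]\,A_2({\bf k},\varepsilon)A_1({\bf k},\varepsilon+\nu).
\label{gA}
\end{equation}
Reversing the junction sends $g(\nu)$ to $g(-\nu)$ and leaves $R$ unchanged, so all junctions contribute equally.

We evaluate Eq.~(\ref{gA}) in the wide-band limit $E_F\gg\Delta,\omega,\Gamma_i,T$. At fixed $k_x$ we replace $dk_y/2\pi$ by $d\xi_2/\pi v_F$. The $\xi_2$ integral gives a Lorentzian of half width $\gamma=\Gamma_1+\Gamma_2$ centered at $\nu=\Delta+k_x^2/2m$, and the $\varepsilon$ integral cancels the factor $1/\nu$. With $w=z+i\gamma$,
\begin{equation}
f_\pm=\frac{2\tp^2}{\pi v_F}\int\frac{dk_x}{2\pi}\,\frac{1}{\pm(\Delta+k_x^2/2m)-w}=\pm\frac{D}{\sqrt{\Delta\mp w}},
\qquad D=\frac{\tp^2N_0}{\sqrt{E_F}},
\end{equation}
where $N_0=m/\pi$. Setting $r_\pm=\sqrt{\Delta\pm w}$, we find for every $U$ and $\gamma$
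\begin{equation}
R=\kappa+Dz\,\frac{z(r_+-r_-)-4UD}{z\,r_+r_-+UD(r_+-r_-)} .
\label{pc}
\end{equation}

In the clean limit and for $\omega>\Delta$, we have $r_-=-i\sqrt{\omega-\Delta}$, and Eq.~(\ref{pc}) becomes
\begin{equation}
\im R=\frac{D\omega\sqrt{\omega-\Delta}\;(\omega r_+-2UD)^2}{(UDr_+)^2+(\omega-\Delta)(\omega r_+-UD)^2}.
\end{equation}
Without screening this is $D\omega/\sqrt{\omega-\Delta}$, which diverges at threshold like the conductivity. For any $U>0$ it vanishes at threshold. At $U=\infty$ it is simply $2D\sqrt{\omega-\Delta}$.

Inside the gap, for $\omega\sim\gamma\to0$ at fixed $U>0$, we may use $r_+-r_-\simeq w/\sqrt\Delta$ and $r_+r_-\simeq\Delta$. In terms of the dimensionless coupling $\bar U=UD/\Delta^{3/2}$,
\begin{equation}
\im R\simeq Z\,\frac{\gamma^*\omega}{\omega^2+\gamma^{*2}},\qquad
Z=4D\sqrt\Delta\,\frac{\bar U}{1+\bar U},\qquad \gamma^*=\gamma\,\frac{\bar U}{1+\bar U},
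\label{peak}
\end{equation}
in agreement with Eq.~(\ref{Z}). The rate $\gamma^*$ is the inverse $RC$ time of the junction. The light modulates the hopping, which pumps charge between the inequivalent layers, and this charge leaks back through the residual conductance. The peak height $Z/2$ does not decrease with $\gamma$, whereas the unscreened intensity $D\gamma\omega/\Delta^{3/2}$ does. At $U=\infty$ the peak is as high as the interband continuum at $\omega=2\Delta$. It is of order $\tp^2$ and is distinct from the $\tp^4$ intraband term of Ref.~\cite{WC}.

For orientation, $UN_0=4d/\epsilon_\infty a_B$, where $a_B$ is the Bohr radius. This is about $10$ for $d=5.85$~\AA\ and $\epsilon_\infty=4.5$. With $\Delta=20$~meV and $E_F=500$~meV as in Ref.~\cite{WC}, one finds $\bar U\approx0.02$ at $\tp=2$~meV. Screening is then weak except near threshold and at the lowest frequencies, but only because $U$ is finite. At $\tp=10$~meV one has $\bar U\approx0.5$, although the leading order in $\tp$ is only a rough guide at that coupling.

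\section{Conclusions}

We have obtained the screened $c$-axis Raman response of weakly coupled layers in closed form, with a proved error bound. At fixed Coulomb coupling it is proportional to frequency times the $c$-axis conductivity, however strong the correlations are. When the interlayer field matters at leading order, the correction is governed by the odd part of the tunneling spectrum, to which the conductivity is blind. In the plane-chain model this correction moves a finite weight into the pseudogap.

The error bound applies at fixed frequency resolution and $T>0$. Its uniformity in the volume has been proved for independent electrons and for finite-range interactions, in both cases with the ${\bf q}_\parallel=0$ Coulomb field added self-consistently. For other long-range interactions we have it only at fixed volume. We have not treated resonant scattering, which is important in the $zz$ spectra of Bi$_2$Sr$_2$CaCu$_2$O$_{8+\delta}$ \cite{Liu}.

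\appendix

\section{Neutral and Non-Neutral Response Functions}
\label{appA}

Here we prove Eq.~(\ref{select}) and the accompanying statements about the neutral entries. The symbol $C$ denotes constants that may change from line to line.

{\em Case (i).} The unitary operator $\exp(i\sum_b\theta_bP_b)$ multiplies $B_b$ by $e^{i\theta_b}$ and commutes with $H_0$. All non-neutral entries therefore vanish at $\tp=0$. The choice $\theta_b=\pi$ for all $b$ reverses the sign of $\tp$ in $H$. Hence every $\Pi_{XX'}$ is even in $\tp$, and $\langle B_b\rangle$ is odd. In a finite system these functions are smooth in $\tp$ for $\eta>0$, so each entry differs from its value at $\tp=0$ by $O(\tp^2)$. This proves Eq.~(\ref{select}).

First-order perturbation theory for $\langle B_b+B_b^\dagger\rangle$, with the same selection rule, gives $\kappa_b=2\int g_b^{(0)}d\nu+O(\tp^4)$. Here $g_b^{(0)}$ is Eq.~(\ref{g}) evaluated with $H_0$, degenerate terms included. Replacing $g_b$ by $g_b^{(0)}$ thus changes each $M_{kb}$ by $O(\tp^4)$. Under Eq.~(\ref{cond}) it changes $R_b$ by $O(\tp^4)$ as well.

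{\em Case (ii).} We need only make the Taylor remainders uniform. The one-electron Hamiltonian is $h=h_0-\tp h_\perp$, with $\|h_\perp\|\le C$. Let $X$ and $X'$ be linear combinations of the $B_b$ and $B_b^\dagger$ whose coefficient vectors have unit length. Their one-electron matrices $\hat x$ and $\hat x'$ have Hilbert-Schmidt norms at most $C\sqrt N$, because different $B_b$ and $B_b^\dagger$ occupy different blocks. Moreover,
\begin{equation}
\langle[X(s),X']\rangle=\Tr\, n_F(h)\,[e^{ish}\hat xe^{-ish},\hat x'] .
\label{free}
\end{equation}
By Duhamel's formula, the $k$th derivative of $e^{ish}$ with respect to $\tp$ has norm at most $(C|s|)^k$. The Fourier transform of $n_F'$ decays exponentially, so the derivatives of $n_F(h)$ are also bounded, independently of $h_0$. Equation~(\ref{free}) and its second derivative are therefore at most $CN(1+|s|)^2$. After the integration in Eq.~(\ref{Pi}), the full matrix $\Pi_{XX'}$ is bounded and lies within $C\tp^2$ of its value at $\tp=0$, in operator norm. Finally, the matrix of $B_b$ has trace norm at most $CN$, so the third derivative of $\langle B_b\rangle/N$ is bounded. All the conclusions of case (i) thus hold uniformly.

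{\em Case (iii).} We do not assume that an expansion in $\tp$ exists in the infinite system. Instead we use the complex rotation of McBryan and Spencer \cite{McS}, in the quantum form of Koma and Tasaki \cite{KT}. It applies to a three-dimensional stack because each $N_n$ generates a symmetry acting on a single plane; see Ref.~\cite{BN} for this general principle. We must also control the symmetry-breaking tunneling, both in the state and in the real-time evolution.

Take $J_0=1$, $\tp\le1/2$ and $r\ge1$, and measure distances in the maximum norm. Write $X=\sum_xX_x$, where $X_x$ collects the terms of $B_b$ or $B_b^\dagger$ with a given $x$ in Eq.~(\ref{H}). Let $H_\ell$ be the sum of the terms of $H$ lying within distance $\ell$ of the site $(b,x)$, and let $X_x^\ell(s)$ be evolved with $H_\ell$. For even fermion interactions of bounded range and strength, the Lieb-Robinson bounds \cite{LR,NSY} state that
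\begin{equation}
\|X_x(s)-X^\ell_x(s)\|\le Ce^{v|s|-\ell},\qquad
\|[X_x(s),X'_{x'}]\|\le Ce^{v|s|-{\rm dist}} .
\label{LRb}
\end{equation}
Here dist is the distance from $(b,x)$ to $(b',x')$, and $C$ and $v$ depend only on $r$. The second bound gives $\sum_{x'}\|[X_x(s),X'_{x'}]\|\le C(1+|s|)^2$, so the neutral entries are bounded.

Choose $\ell=v|s|+3\ln(1/\tp)+r$. In the sum of $|\langle[X_x(s),X'_{x'}]\rangle|$ over $X'$ and $x'$, discard the terms with ${\rm dist}>\ell$, and replace $X_x(s)$ by $X^\ell_x(s)$ in the rest. By Eq.~(\ref{LRb}) the total error is at most $C\ell^3\tp^3$. There remain at most $C\ell^3$ operators
\[
Q=[X_x^\ell(s),X'_{x'}],
\]
each supported within distance $2\ell$ of $(b,x)$. We bound $\langle Q\rangle$ for a non-neutral pair.

Let $q=1$ if $X=B_b$ and $q=-1$ if $X=B_b^\dagger$, and define $q'$ likewise. We assign weights $\zeta_n$ to the layers. If $b=b'$, then $q=q'$, and we take $\zeta_b=-q$. If $b<b'$, we take $\zeta_{b-1}=q$ and $\zeta_{b'}=-q'$; for $b>b'$ we exchange the roles. All other weights are zero. In every case at most two layers have nonzero weight, they are not adjacent, and
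\begin{equation}
q(\zeta_b-\zeta_{b-1})=q'(\zeta_{b'}-\zeta_{b'-1})=-1 .
\label{zeta}
\end{equation}
Put $\varrho=[\tp(1+|s|)]^{-1/2}$, and assume for now that $\varrho>2\ell$. For $0<a<2$ define
\begin{equation}
\Theta=\sum_{ny\sigma}\zeta_n\varphi(y)\,c^\dagger_{ny\sigma}c_{ny\sigma},\qquad
\varphi(y)=a\,\max\left\{0,\ \ln\frac{\varrho}{\max(|y-x|,2\ell)}\right\}.
\end{equation}
On the supports of $Q$ and $H_\ell$, the function $\varphi$ has the constant value $\varphi_0=a\ln(\varrho/2\ell)$.

Write $e^\Theta He^{-\Theta}=H+V+iV'$ with $V$ and $V'$ Hermitian. Cyclicity of the trace gives
\[
\Tr\,Qe^{-\beta H}=\Tr\,(e^\Theta Qe^{-\Theta})\,e^{-\beta(H+V+iV')} .
\]
By the Trotter formula and H\"older's inequality, the trace norm of the last exponential is at most $\Tr e^{-\beta(H+V)}\le e^{\beta\|V\|}\,\Tr e^{-\beta H}$. Hence
\begin{equation}
|\langle Q\rangle|\le\|e^\Theta Qe^{-\Theta}\|\;e^{\beta\|V\|}.
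\label{KTb}
\end{equation}

Consider the first factor. By Eq.~(\ref{zeta}), the rotation multiplies each of $X_x$ and $X'_{x'}$ by $e^{-\varphi_0}$. In $H_\ell$ it changes only the tunneling terms of at most four junctions. This change $\delta H_\ell$ has norm at most $C\tp\ell^2e^{\varphi_0}\le C\tp\varrho^2$, since $a<2$. The rotated evolution operators thus have norm at most $\exp(|s|\,\|\delta H_\ell\|)\le C$, and
\begin{equation}
\|e^\Theta Qe^{-\Theta}\|\le C\,(2\ell/\varrho)^{2a}.
\label{first}
\end{equation}

Next consider $V$. A term $h_Y$ of $H_0$ contributes
\[
\tfrac12\left(e^\Theta h_Ye^{-\Theta}+e^{-\Theta}h_Ye^{\Theta}\right)-h_Y .
\]
Since $h_Y$ conserves every $N_n$, we may subtract a constant from $\varphi$ on its support. The part linear in $\Theta$ cancels. The contribution is therefore at most $C\|h_Y\|(\delta\varphi)^2$, where $\delta\varphi$ is the variation of $\varphi$ over the support. For a term located at $y$, we have $\delta\varphi\le Ca/|y-x|$, and $\delta\varphi=0$ unless $\ell\le|y-x|\le2\varrho$. Only terms touching a layer of nonzero weight contribute, so the sum over $y$ is two-dimensional and logarithmic. The tunneling terms add at most $C\tp\sum_{|y-x|\le\varrho}e^{\varphi(y)}\le C\tp\varrho^2/(2-a)$. Since $\tp\varrho^2\le1$,
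\begin{equation}
\|V\|\le c_1a^2\ln\frac{\varrho}{2\ell}+\frac{C}{2-a},
\label{second}
\end{equation}
where $c_1>0$ depends only on $r$.

Combining Eqs.~(\ref{KTb})--(\ref{second}), we obtain
\begin{equation}
|\langle Q\rangle|\le C\left[4\ell^2\tp(1+|s|)\right]^{\alpha_0},\qquad \alpha_0=a-\tfrac12\beta c_1a^2 .
\label{Qb}
\end{equation}
We choose $a=2/(1+2\beta c_1)$, for which
\[
2>\alpha_0=\frac{2(1+\beta c_1)}{(1+2\beta c_1)^2}>\frac{2}{1+4\beta c_1}\equiv\alpha .
\]
This is Eq.~(\ref{alpha}) with $T_0=4c_1$. If $\varrho\le2\ell$, the bracket in Eq.~(\ref{Qb}) is at least one, and the bound holds trivially.

We now sum over the remaining pairs. The strict inequality $\alpha_0>\alpha$ absorbs the powers of $\ln(1/\tp)$, and
\begin{equation}
\sum_{X'\ne X^\dagger}\sum_{x'}|\langle[X_x(s),X'_{x'}]\rangle|\le C(1+|s|)^9\,\tp^\alpha .
\end{equation}
Averaging over $x$ and integrating against $e^{-\eta s}$ bounds every absolute row sum of $\Pi'$ by $C\tp^\alpha$. The column sums obey the same bound, because $\langle[X(s),X']\rangle=-\langle[X'(-s),X]\rangle$. The operator norm cannot exceed the largest of these sums, which proves Eq.~(\ref{select}).

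\section{Plane-Plane Bilayer Model}
\label{appB}

Consider two parabolic planes with $\xi_1=\xi_2+\Delta$ and independent disorder. In the wide-band limit, Eq.~(\ref{gA}) gives the familiar Lorentzian for tunneling between two-dimensional layers \cite{ZM}. It is centered at $\Delta$, with half width $\gamma$ and weight $\tp^2N_0$. Thus $\kappa=2\tp^2N_0$ and $f_\pm=\frac12\kappa/(\pm\Delta-w)$. With $\Omega^2=U\kappa$, Eq.~(\ref{Phi}) yields
\begin{equation}
R=\kappa\left[1+\frac{z\,(zw-\Omega^2)}{z(\Delta^2-w^2)+\Omega^2w}\right].
\label{pp}
\end{equation}

At $\Omega=0$,
\begin{equation}
\im R=\frac{\kappa\omega}{2}\left[\frac{\gamma}{(\omega-\Delta)^2+\gamma^2}+\frac{\gamma}{(\omega+\Delta)^2+\gamma^2}\right],
\end{equation}
which is the interband term of Ref.~\cite{WC} with $\gamma=2\Gamma$. At $\gamma=0$, Eq.~(\ref{pp}) becomes $R=\kappa\Delta^2/(\Delta^2+\Omega^2-z^2)$. The line shows the depolarization shift known from intersubband transitions \cite{AFS}. It has lost the weight $\kappa\Omega^2/(\Delta^2+\Omega^2)$, which is the $Z$ of Eq.~(\ref{Z}).

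In the strong-screening limit, at any $\gamma>0$,
\begin{equation}
\im R=\kappa\,\frac{\gamma\,\omega}{\omega^2+\gamma^2}.
\end{equation}
The splitting $\Delta$ has dropped out. The Raman spectrum is a pure Drude form, while the conductivity keeps its pseudogap.

In the clean stack, the loss of the interband line can be checked to all orders in $\tp$. There $H_0=H_\parallel+\Delta\sum_b(-1)^{b-1}P_b$, where the common in-plane energy $H_\parallel$ commutes with $H$. Hence $\sum_bK_b$ differs from $\Delta\sum_b(-1)^{b-1}P_b$ by a conserved operator, which drops out of Eq.~(\ref{Pi}). For equal junctions, Eq.~(\ref{chi}) is then a matrix element of
\[
\Pi_{PP}-\Pi_{PP}(U^{-1}+\Pi_{PP})^{-1}\Pi_{PP},
\]
which tends to zero as $U\to\infty$.

\end{document}
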